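\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wk}{\rightharpoonup}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Relaxation of the degenerate Cahn-Hilliard equation:\\ convergence without finite entropy and sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perthame and Poulain approximated the degenerate Cahn-Hilliard equation by a system of two second order equations, and proved convergence for initial data with finite entropy. This hypothesis forbids regions of pure phase as soon as the mobility vanishes quadratically. We show that the relaxed system dissipates a family of weaker entropies, uniformly in the relaxation parameter. As a consequence, it converges for all data with finite energy when the mobility vanishes at any order less than three, in dimension $d\le 4$. We also treat all mobilities in one dimension and, for continuous data and logarithmic potentials, all orders from four upwards. No cancellation between the mobility and the potential is needed. Finally, when the limit is smooth and avoids the pure phases, we prove that the error is exactly of first order.
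\end{abstract}

\noindent 2020 \textit{Mathematics Subject Classification.} 35K65; 35K35; 35B25; 35Q92.\\
\textit{Keywords and phrases.} Degenerate Cahn-Hilliard equation; Relaxation method; Entropy estimates; Convergence rate.

\section{Introduction}

The degenerate Cahn-Hilliard equation (DCH) governs the volume fraction $n$ of one component of a binary mixture, such as tumor cells in a host tissue \cite{Agosti}. Fix $\gamma>0$, an arbitrary $T>0$ and a smooth bounded domain $\Omega\subset\R^d$ with outer normal $\nu$, and let $\Omega_T=(0,T)\times\Omega$. The equation reads
\begin{equation}\label{DCH}
\begin{cases}
\p_t n=\nabla\cdot\big(b(n)\nabla(-\gamma\Delta n+\psi'(n))\big)&\text{in }\Omega_T,\\
\p_\nu n=b(n)\,\p_\nu(-\gamma\Delta n+\psi'(n))=0&\text{on }(0,T)\times\p\Omega.
\end{cases}
\end{equation}
Perthame and Poulain \cite{PP} split the potential as $\psi=\psi_++\psi_-$ and introduced the relaxed system (RDCH)
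\begin{equation}\label{RDCH}
\begin{cases}
\p_t n=\nabla\cdot\big(b(n)\nabla(\vp+\psi_+'(n))\big)&\text{in }\Omega_T,\\
-\sg\Delta\vp+\vp=-\gamma\Delta n+\psi_-'\big(n-\frac\sg\gamma\vp\big)&\text{in }\Omega_T,\\
\p_\nu\big(n-\frac\sg\gamma\vp\big)=b(n)\,\p_\nu(\vp+\psi_+'(n))=0&\text{on }(0,T)\times\p\Omega.
\end{cases}
\end{equation}
Their main theorem gives convergence to a weak solution of \eqref{DCH} as $\sg\to0$, along a subsequence and without a rate. It assumes that $b\psi''$ is continuous on $[0,1]$ and that the initial datum has finite energy and finite entropy. The entropy density has second derivative $1/b$, so it is infinite at a pure phase where $b$ vanishes to order two or more. For $b(n)=n^2(1-n)^2$, for instance, an aggregate surrounded by a cell-free region is excluded although its energy is finite. The aim of this paper is to lift this restriction and to determine the rate of convergence.

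\medskip
Our standing assumptions on the mobility and the potential are
\begin{gather}
b\in C^1([0,1]),\qquad b(0)=b(1)=0,\qquad b>0\ \text{ in }(0,1),\label{as:b}\\
\psi_+\in C^2((0,1))\text{ is convex},\qquad \psi_-\in C^2(\R),\qquad \psi_-,\ \psi_-',\ \psi_-''\text{ are bounded}.\label{as:psi}
\end{gather}
We extend $\psi_+$ to $[0,1]$ by its limits, which may be $+\infty$. Singularities are allowed at both ends, so single-well and Flory-Huggins potentials are both included. We always take $0<\sg\le1$ with $\sg\|\psi_-''\|_\infty\le\gamma/2$, and an initial datum such that
\begin{equation}\label{as:init}
n^0\in H^1(\Omega),\qquad 0\le n^0\le1,\qquad \cE[n^0]:=\int_\Omega\Big[\frac\gamma2|\nabla n^0|^2+\psi(n^0)\Big]<\infty .
\end{equation}
For one of our results we also need the model structure
\begin{equation}\label{as:model}
b(s)=s^\alpha(1-s)^\beta b_0(s),\quad \alpha,\beta\ge1,\quad 0<b_0\in C^1([0,1]),\qquad \sup_{0<s<1}s^2(1-s)^2\psi_+''(s)<\infty .
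\end{equation}

Throughout the paper we write
\[
u=n-\frac\sg\gamma\vp,\qquad \mu=\vp+\psi_+'(n),\qquad J=-b(n)\nabla\mu,
\]
so that $\vp=-\gamma\Delta u+\psi_-'(u)$. The energy of \eqref{RDCH} is
\begin{equation}\label{energy}
\cE_\sg[n]=\int_\Omega\Big[\psi_+(n)+\frac\gamma2|\nabla u|^2+\frac{\sg}{2\gamma}\vp^2+\psi_-(u)\Big].
\end{equation}
For $p,q\in[0,1]$ we define the entropy $\Phi_{p,q}[n]=\int_\Omega H_{p,q}(n)$ by
\begin{equation}\label{entropy}
H_{p,q}''=\frac{f}{b},\qquad f(s)=s^p(1-s)^q,\qquad H_{p,q}\big(\tfrac12\big)=H_{p,q}'\big(\tfrac12\big)=0 .
\end{equation}
The entropy of \cite{PP} is $\Phi_{0,0}$, up to normalization, and $\Phi_{p,q}\le\Phi_{0,0}$. We call $(p,q)$ \emph{admissible} if
\begin{equation}\label{adm}
0<p,q\le1\qquad\text{and}\qquad (2d-2)\max(p,q)<d+2 .
\end{equation}
The second condition is automatic for $d\le3$. If $b(s)\ge c\,s^\alpha(1-s)^\beta$, then $H_{p,q}$ is bounded near $0$ when $\alpha<2+p$, and near $1$ when $\beta<2+q$. The admissible entropies therefore reach all orders of degeneracy below
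\[
m_d=3\quad\text{for }d\le4,\qquad m_d=2+\frac{d+2}{2d-2}>\frac52\quad\text{for }d\ge5 .
\]

Our main result, Theorem~\ref{th:limit}, establishes the limit $\sg\to0$ under \eqref{as:init} alone in three situations:
\begin{itemize}
\item the mobility vanishes at orders less than $m_d$;
\item $d=1$, whatever the mobility;
\item \eqref{as:model} holds, $n^0$ is continuous, and $\alpha,\beta\notin[m_d,4)$.
\end{itemize}
In general it is enough that one admissible entropy be finite. The condition on $b\psi''$ is dropped, and the limit satisfies the energy inequality. Our second result, Theorem~\ref{th:rate}, gives an error of exact order $\sg$ when the solution of \eqref{DCH} is smooth and takes its values in $(0,1)$. For $b(n)=n(1-n)^2$ and the single-well logarithmic potential of \cite{PP}, finite energy already implies finite entropy, so for that model the main gain is the rate.

\medskip
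Weak solutions of \eqref{DCH} with finite entropy were constructed by Elliott and Garcke \cite{EG}; see \cite{DD} for a weaker notion of solution and \cite{CGR} for a recent account. The limit $\sg\to0$ was revisited by Elbar, Perthame and Poulain \cite{EPP} for $b(n)=n$, through the Keller-Segel form of \eqref{RDCH}. Cavaterra, Fornoni, Grasselli and Perthame \cite{CFGP} extended it to a tumor growth model. Elbar and Skrzeczkowski \cite{ES1,ES2} proved nonlocal-to-local limits for convolution kernels and mobilities with simple zeros. All these convergence results are set in the framework of finite classical entropy. In one dimension, Barthwal, Joussen, Lienstromberg and Rohde \cite{BJLR} treat general mobilities for a different relaxation, in which $b$ is evaluated at $u$. They prove convergence of nonnegative solutions, and construct such solutions for positive data.

Entropies of the type \eqref{entropy} come from the thin-film equation, where they are known as $\alpha$-entropies. They are due to Beretta, Bertsch and Dal Passo \cite{BBD} and Bertozzi and Pugh \cite{BP} in one dimension. Dal Passo, Garcke and Gr\"un \cite{DGG} extended them to dimensions two and three, with the same threshold $3$, and Bertsch, Dal Passo, Garcke and Gr\"un \cite{BDGG} localized them. We use their integrations by parts. We also follow Bernis and Friedman \cite{BF} in identifying the flux on the set where the mobility is positive.

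These computations do not apply directly to \eqref{RDCH}. There, the weight $f$ is evaluated at $n$, the second derivatives fall on $u$, and $n-u$ is not small compared with $n$ near the vacuum. Our main observation (Proposition~\ref{prop:key}) is that, for concave $f$, the error made in moving the weight from $n$ to $u$ has the favorable sign. To our knowledge, such estimates were not known for a second order or nonlocal approximation of \eqref{DCH}.

Error estimates by relative energy or entropy are available for the nonlocal equation with constant mobility \cite{AH}, for nondegenerate mobilities \cite{BEHL}, and for hyperbolic relaxations \cite{BDR,GLRS}. Theorem~\ref{th:rate} belongs to this family of arguments.

\medskip
Section~\ref{sec:reg} treats data that stay away from the pure phases and contains the uniform estimates. Section~\ref{sec:exist} constructs solutions of \eqref{RDCH} for general data. The limit $\sg\to0$ is proved in Section~\ref{sec:limit} and its rate in Section~\ref{sec:rate}. The cases left open are listed in the conclusion.

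\section{The regularized problem}\label{sec:reg}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $V=H^1(\Omega)$. Constants $c,C>0$ never depend on $\sg$ or on the regularization parameter $\e$, unless this is indicated. For $0<\delta<\frac12$, we denote by $\tau_\delta$ the projection of $\R$ onto $[\delta,1-\delta]$. Given $n:\Omega_T\to[0,1]$, we set
\[
P=\{0<n<1\},\qquad P^\delta=\{\delta<n<1-\delta\}.
\]

\subsection{Regularization procedure}

Let $g(s)=s+\frac\sg\gamma\psi_-'(s)$, so that $\frac12\le g'\le\frac32$. The second equation of \eqref{RDCH} is equivalent to
\begin{equation}\label{ell}
v-\sg\Delta u=n,\qquad v:=g(u),\qquad \p_\nu u=0,\qquad \vp=\frac\gamma\sg(n-u).
\end{equation}
For $n\in V'$, this problem has a unique solution $u=u[n]\in V$, the minimizer of the strictly convex problem
\begin{equation}\label{min}
\mathcal M(n)=\min_{z\in V}\Big\{\int_\Omega\Big[\frac\gamma2|\nabla z|^2+\psi_-(z)+\frac{\gamma}{2\sg}z^2\Big]-\frac\gamma\sg\langle n,z\rangle\Big\}.
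\end{equation}
Testing the difference of two equations gives
\begin{equation}\label{lip}
\|u[n]-u[\tilde n]\|\le2\|n-\tilde n\|,\qquad \|u[n]-u[\tilde n]\|_V\le C(\sg)\|n-\tilde n\|_{V'} .
\end{equation}
Testing \eqref{ell} with $(v-\sup n)_+$ and $(\inf n-v)_+$ shows that $\inf n\le v\le\sup n$. Hence, when $0\le n\le1$,
\begin{equation}\label{crude}
0\le v\le1,\qquad |u|\le C,\qquad \sg|\Delta u|\le1,\qquad \sg|\vp|\le C,\qquad \sg\|D^2u\|\le C,
\end{equation}
and $u\in W^{2,r}(\Omega)$ for all $r<\infty$, by elliptic regularity. In particular $u,v\in C^1(\overline\Omega)$.

We leave the equation unchanged and regularize only the initial datum:
\[
n^0_\e=(1-2\e)\,n^0+\e,\qquad 0<\e<\tfrac12 .
\]
This is a convex combination of $n^0$ and $\frac12$. By convexity of $\psi_+$ and $H_{p,q}$,
\begin{equation}\label{data}
\cE[n^0_\e]\le C,\qquad \limsup_{\e\to0}\cE[n^0_\e]\le\cE[n^0],\qquad H_{p,q}(n^0_\e)\le H_{p,q}(n^0).
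\end{equation}
A \emph{separated solution} of \eqref{RDCH} is a function $n\in L^2(0,T;V)\cap H^1(0,T;V')$, with values in a compact subset of $(0,1)$, such that
\begin{equation}\label{cont}
\int_0^T\langle\p_tn,\chi\rangle=\int_{\Omega_T}J\cdot\nabla\chi\qquad\text{for all }\chi\in L^2(0,T;V).
\end{equation}
Here $u=u[n]$ and
\begin{equation}\label{flux}
J=-b(n)\nabla\mu=-a(n)\nabla n+\frac\gamma\sg b(n)\nabla u,\qquad a:=b\,\Big(\frac\gamma\sg+\psi_+''\Big).
\end{equation}

\subsection{Existence for the regularized problem}

\begin{theorem}[Existence for separated data]\label{th:reg}
Let $\lambda=\gamma\|b'\|_\infty/\sg^2$. For every initial datum in $V$ with values in $[\delta_0,1-\delta_0]$, $0<\delta_0<\frac12$, there is a separated solution such that $\delta_0e^{-\lambda t}\le n\le1-\delta_0e^{-\lambda t}$.
\end{theorem}

\begin{proof}
\textit{Step 1. Fixed point.} Let $\delta=\delta_0e^{-\lambda T}$. Given $y\in L^2(\Omega_T)$, set $\hat y=\tau_\delta(y)$ and solve the linear uniformly parabolic problem
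\[
\p_tn=\nabla\cdot\Big(a(\hat y)\nabla n-\frac\gamma\sg b(\hat y)\nabla u[\hat y]\Big)
\]
with zero flux and the given initial datum. The solution is bounded in $L^2(0,T;V)\cap H^1(0,T;V')$ independently of $y$. So the map $y\mapsto n$ has relatively compact range in $L^2(\Omega_T)$, and it is continuous by uniqueness for the linear problem. Schauder's theorem provides a fixed point $n$.

\textit{Step 2. Bounds.} Let $\ell(t)=\delta_0e^{-\lambda t}\ge\delta$ and $z=(\ell-n)_+$. Then $b(\hat n)\nabla z=\nabla B$, where
\[
0\le B:=\int_0^zb(\tau_\delta(\ell-r))\,dr\le\|b'\|_\infty\,\ell z .
\]
Since $|\Delta u[\hat n]|\le1/\sg$, we find
\[
\frac12\frac{d}{dt}\int_\Omega z^2=\ell'\int_\Omega z-\int_\Omega a(\hat n)|\nabla z|^2+\frac\gamma\sg\int_\Omega B\,\Delta u[\hat n]\le(\ell'+\lambda\ell)\int_\Omega z=0 .
\]
Thus $n\ge\ell$, and in the same way $n\le1-\ell$. Therefore $\hat n=n$.
\end{proof}

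\subsection{Energy, entropy and a priori estimates}

In this subsection $n$ is a separated solution with datum $n^0_\e$. We drop the indices $\sg$ and $\e$.

\begin{proposition}[Energy]\label{prop:energy}
For all $t\in[0,T]$,
\begin{equation}\label{energy-id}
\cE_\sg[n(t)]+\int_0^t\!\!\int_\Omega\frac{|J|^2}{b(n)}=\cE_\sg[n^0_\e]\le\cE[n^0_\e].
\end{equation}
\end{proposition}

\begin{proof}
We have $\cE_\sg[n]=\int_\Omega[\psi_+(n)+\frac{\gamma}{2\sg}n^2]+\mathcal M(n)$. By \eqref{lip}, $\mathcal M$ is of class $C^1$ on $V'$, with derivative $-\frac\gamma\sg u[n]$. Hence $\frac d{dt}\cE_\sg[n]=\langle\p_tn,\mu\rangle=-\int_\Omega b(n)|\nabla\mu|^2$. The inequality follows by choosing $z=n^0_\e$ in \eqref{min}.
\end{proof}

Since $\psi_\pm$ are bounded from below, we obtain
\begin{equation}\label{est1}
\sup_{0\le t\le T}\big(\|\nabla u\|^2+\sg\|\vp\|^2\big)+\int_{\Omega_T}\frac{|J|^2}{b(n)}\le C .
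\end{equation}
Moreover $\nabla n=\nabla u+\frac\sg\gamma\nabla\vp$, so that $\nabla\mu=(1+\frac\sg\gamma\psi_+''(n))\nabla\vp+\psi_+''(n)\nabla u$. As $\psi_+''\ge0$, this gives
\begin{equation}\label{est2}
|\nabla\vp|\le C_\delta\Big(\frac{|J|}{\sqrt{b(n)}}+|\nabla u|\Big)\ \text{ on }P^\delta,\qquad\text{hence}\qquad \|\nabla n-\nabla u\|_{L^2(P^\delta)}\le C_\delta\,\sg .
\end{equation}

We turn to the entropies. Let $(p,q)$ be admissible and $f(s)=s^p(1-s)^q$. Then
\[
-f''=f\,\Big[\frac{p(1-p)}{s^2}+\frac{q(1-q)}{(1-s)^2}+\frac{2pq}{s(1-s)}\Big],
\]
and we have on $(0,1)$
\begin{equation}\label{f}
s(1-s)\le f\le1,\qquad f''\le-2pq,\qquad (f')^2\le C|f''| .
\end{equation}
For the last inequality, note that $f^2/s^2\le|f''|/(p(1-p))$ if $p<1$, and $f^2/s^2\le1\le|f''|/(2pq)$ if $p=1$. The same holds for $f^2/(1-s)^2$.

We call $\eta$ a \emph{weight} in either of the following cases: $\eta\equiv1$; or \eqref{as:model} holds and $\eta=\zeta^4$ with $\zeta\in C^\infty(\overline\Omega;[0,1])$ and $\p_\nu\zeta=0$. In both cases $|\nabla\eta|+|\Delta\eta|\le C\sqrt\eta$. We define
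\begin{equation}\label{D}
\cD_\eta[n]=\int_\Omega\eta\,\Big[f(n)|\Delta u|^2+f(v)|D^2u|^2+|f''(v)|\,|\nabla u|^4\Big].
\end{equation}
For later use, the last term is read as $0$ on the set where $v\in\{0,1\}$; there $\nabla u=0$ a.e. The following inequality is the core of the paper. It involves only the elliptic equation \eqref{ell}.

\begin{proposition}[Weighted dissipation]\label{prop:key}
Let $(p,q)$ be admissible and let $\eta$ be a weight. There are $c,C>0$ such that, for every $\sg$ and every $n\in V$ with values in a compact subset of $(0,1)$,
\begin{equation}\label{key}
\int_\Omega\eta f(n)\nabla n\cdot\nabla\vp\ \ge\ \frac\sg\gamma\int_\Omega\eta f(n)|\nabla\vp|^2+c\,\cD_\eta[n]-C\big(1+\|\nabla u\|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
The function $v$ also takes its values in a compact subset of $(0,1)$.

\textit{Step 1. Moving the weight from $n$ to $v$.} Let $F'=f$, and let $\bar f=\int_0^1f(v+r(n-v))\,dr$. Since $n-v=-\sg\Delta u$, we have
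\[
-\sg\bar f\,\Delta u=F(n)-F(v)\in V .
\]
We take the gradient of this identity and use $\nabla\vp=\frac\gamma\sg(\nabla n-\nabla u)$ and $\nabla v=(1+\frac\sg\gamma\psi_-''(u))\nabla u$. The result is
\[
f(n)\nabla\vp=-\gamma\nabla(\bar f\Delta u)+\Big[\frac\gamma\sg\big(f(v)-f(n)\big)+f(v)\psi_-''(u)\Big]\nabla u .
\]
By concavity,
\[
f(v)-f(n)\ge f'(v)(v-n)=\sg f'(v)\Delta u .
\]
We take the scalar product of the previous identity with $\eta\nabla u$ and integrate by parts. Recalling that $\nabla n=\nabla u+\frac\sg\gamma\nabla\vp$, we obtain
\begin{equation}\label{step1}
\begin{aligned}
\int_\Omega\eta f(n)\nabla n\cdot\nabla\vp\ \ge\ &\frac\sg\gamma\int_\Omega\eta f(n)|\nabla\vp|^2+\gamma\int_\Omega\eta\bar f|\Delta u|^2+\gamma\int_\Omega\eta f'(v)|\nabla u|^2\Delta u\\
&+\gamma\int_\Omega\bar f\,\Delta u\,\nabla\eta\cdot\nabla u-C\|\nabla u\|^2 .
\end{aligned}
\end{equation}

\textit{Step 2. The cubic term.} Let $W=D^2u\,\nabla u-\Delta u\,\nabla u$. For $h\in C^1(\overline\Omega)$,
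\begin{equation}\label{bochner}
\int_\Omega\Big[h\big(|D^2u|^2-|\Delta u|^2\big)+\nabla h\cdot W\Big]=-\int_{\p\Omega}h\,D\nu(\nabla u,\nabla u).
\end{equation}
Indeed, if $u$ is smooth, then $\nabla\cdot W=|D^2u|^2-|\Delta u|^2$. Differentiating $\nu\cdot\nabla u=0$ along the tangent vector $\nabla u$ gives $W\cdot\nu=-D\nu(\nabla u,\nabla u)$. The identity extends by density to all $u\in H^2(\Omega)$ with $\p_\nu u=0$.

In the rest of this step $f,f',f''$ are evaluated at $v$, and $g'$ at $u$. The field $\eta f'|\nabla u|^2\nabla u$ is tangent to $\p\Omega$, so
\[
\int_\Omega\Big[\eta f''g'|\nabla u|^4+\eta f'\big(2\nabla u\cdot W+3|\nabla u|^2\Delta u\big)+f'|\nabla u|^2\nabla u\cdot\nabla\eta\Big]=0 .
\]
We subtract twice the identity \eqref{bochner} with $h=\eta f(v)$, and get
\begin{equation}\label{step2}
3\int_\Omega\eta f'|\nabla u|^2\Delta u=\int_\Omega\eta|f''|g'|\nabla u|^4+2\int_\Omega\eta f\big(|D^2u|^2-|\Delta u|^2\big)+R,
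\end{equation}
where
\[
R=2\int_{\p\Omega}\eta f\,D\nu(\nabla u,\nabla u)+\int_\Omega\Big[2\eta f'(g'-1)\nabla u\cdot W-f'|\nabla u|^2\nabla u\cdot\nabla\eta+2f\,\nabla\eta\cdot W\Big].
\]
We apply the trace inequality from $W^{1,1}(\Omega)$ to $L^1(\p\Omega)$ to the function $\eta f|\nabla u|^2$. Since $|g'-1|\le C\sg$, this yields
\[
|R|\le C\int_\Omega\Big[|\nabla u|^2+\sqrt\eta\,|\nabla u|\big(|f'||\nabla u|^2+f|D^2u|\big)+\sg\eta|f'||\nabla u|^2|D^2u|\Big].
\]
By Young's inequality, \eqref{f} and $\sg\|D^2u\|\le C$, we have for every $\varrho>0$
\begin{equation}\label{R}
|R|\le\varrho\,\cD_\eta[n]+C_\varrho\big(1+\|\nabla u\|^2\big).
\end{equation}

\textit{Step 3. Coercivity.} Let $k=\max(p,q)$. We claim that
\begin{equation}\label{mean}
\bar f\ge\frac{f(n)}2,\qquad \bar f\ge\frac{f(v)}{1+k}.
\end{equation}
The first bound holds because $f$ is concave and nonnegative. For the second, suppose that $n<v$. Then $f(s)\ge(s/v)^pf(v)$ for $s\le v$, and the mean of $(s/v)^p$ over $[n,v]$ is at least its mean over $[0,v]$, which is $1/(1+p)$. The case $n>v$ is symmetric.

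Condition \eqref{adm} says that $\frac{2(d-1)}{3d}<\frac1{1+k}$. We can therefore choose $\omega$ with
\[
\frac{2(d-1)}{3d}<\omega<\min\Big(\frac23,\frac1{1+k}\Big).
\]
Using \eqref{mean} and $|\Delta u|^2\le d|D^2u|^2$, we find
\[
\bar f|\Delta u|^2+\frac23f(v)\big(|D^2u|^2-|\Delta u|^2\big)\ge\big(1-\omega(1+k)\big)\bar f|\Delta u|^2+\Big(d\omega-\frac{2(d-1)}3\Big)f(v)|D^2u|^2,
\]
and both coefficients on the right are positive. We now insert \eqref{step2} in \eqref{step1}. The term containing $\nabla\eta$ in \eqref{step1} is at most $\varrho\int_\Omega\eta\bar f|\Delta u|^2+C_\varrho\|\nabla u\|^2$ in absolute value. Taking $\varrho$ small here and in \eqref{R}, and using $g'\ge\frac12$ and $\bar f\ge f(n)/2$, we arrive at \eqref{key}.
\end{proof}

\begin{proposition}[Entropy]\label{prop:entropy}
Let $(p,q)$ be admissible, $H=H_{p,q}$, and let $\eta$ be a weight. Then
\begin{equation}\label{est3}
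\sup_{0\le t\le T}\int_\Omega\eta H(n(t))+\int_0^T\cD_\eta[n]\le C\Big(1+\int_\Omega\eta H(n^0)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\kappa=bH'$. Testing the equation with $\eta H'(n)$ gives
\begin{equation}\label{ent-id}
\frac d{dt}\int_\Omega\eta H(n)+\int_\Omega\eta f(n)\nabla n\cdot\nabla\vp+\int_\Omega\eta f(n)\psi_+''(n)|\nabla n|^2=-\int_\Omega\kappa(n)\nabla\eta\cdot\nabla\mu .
\end{equation}
If $\eta\equiv1$, the result follows from \eqref{key}, \eqref{est1} and \eqref{data}.

Otherwise \eqref{as:model} holds, and we have to estimate the right-hand side. Write $\kappa=\kappa_0+\kappa_1$, with $\kappa_0$ supported in $(0,\frac12]$ and $\kappa_1$ in $[\frac12,1)$. Both are locally Lipschitz because $\kappa(\frac12)=0$. By symmetry we only treat $\kappa_0$. For $s\le\frac12$ we have $|H'(s)|\le C\int_s^{1/2}r^{p-\alpha}dr$.

If $\alpha\le2$, then $|H'(s)|\le Cs^{-\alpha/2}$, that is, $|\kappa_0|\le C\sqrt b$. The contribution of $\kappa_0$ is then bounded by $C\|J/\sqrt{b(n)}\|$, which is controlled by \eqref{est1}.

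If $\alpha>2$, then $|H'(s)|\le Cs^{p+1-\alpha}$, so $|\kappa_0|\le Csf$ and $|\kappa_0'|\le Cf$. In particular $\kappa_0^2\psi_+''/f$ is bounded, by \eqref{as:model}. For every $\varrho>0$, we thus have
\[
\Big|\int_\Omega\kappa_0(n)\psi_+''(n)\nabla n\cdot\nabla\eta\Big|\le\varrho\int_\Omega\eta f(n)\psi_+''(n)|\nabla n|^2+C_\varrho .
\]
In the remaining term we integrate by parts, using $\p_\nu\eta=0$:
\begin{align*}
\Big|\int_\Omega\kappa_0(n)\nabla\eta\cdot\nabla\vp\Big|&=\Big|\int_\Omega\vp\,\big(\kappa_0'(n)\nabla n\cdot\nabla\eta+\kappa_0(n)\Delta\eta\big)\Big|\\
&\le C\int_\Omega\sqrt\eta\,f(n)|\vp|\,\big(1+|\nabla u|+\sg|\nabla\vp|\big)\\
&\le\varrho\int_\Omega\eta f(n)\big(\vp^2+\sg|\nabla\vp|^2\big)+C_\varrho\big(1+\|\nabla u\|^2+\sg\|\vp\|^2\big).
\end{align*}
Since $\vp^2\le2\gamma^2|\Delta u|^2+C$, the terms with $\varrho$ are absorbed by the left-hand side of \eqref{ent-id}, thanks to \eqref{key}. The others are bounded by \eqref{est1}.
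\end{proof}

\section{Existence: convergence as $\e\to0$}\label{sec:exist}

A \emph{weak solution} of \eqref{RDCH} is a function $n\in H^1(0,T;V')$ with $0\le n\le1$, $n(0)=n^0$ and $\tau_\delta(n)\in L^2(0,T;V)$ for every $\delta$, which has the following property. The truncations define $\nabla n$ and $\nabla\vp$ a.e. on $P$. We require that the flux $J$, given by \eqref{flux} on $P$ and by $0$ elsewhere, belong to $L^2(\Omega_T)$ and satisfy \eqref{cont}. The quotient $|J|^2/b(n)$ is set to $0$ outside $P$.

\begin{theorem}[Existence for $\sg>0$, $\e=0$]\label{th:exist}
Under \eqref{as:b}--\eqref{as:init}, the system \eqref{RDCH} has a weak solution $n_\sg$ such that
\begin{equation}\label{energy-sg}
\cE_\sg[n_\sg(t)]+\int_0^t\!\!\int_\Omega\frac{|J_\sg|^2}{b(n_\sg)}\le\cE[n^0]\qquad\text{for all }t\in[0,T].
\end{equation}
It satisfies \eqref{est1} and \eqref{est2}. For every admissible pair and every weight,
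\begin{equation}\label{est4}
\int_0^T\cD_\eta[n_\sg]\le C\Big(1+\int_\Omega\eta H_{p,q}(n^0)\Big),
\end{equation}
with $C$ independent of $\sg$. If $n^0$ takes its values in a compact subset of $(0,1)$, then $n_\sg$ is separated.
\end{theorem}

\begin{proof}
We fix $\sg$ and denote by $n_\e$ a solution given by Theorem~\ref{th:reg} with datum $n_\e^0$.

\textit{Step 1. Weak limits.} By \eqref{est1}, $\p_tn_\e$ is bounded in $L^2(0,T;V')$. By the Arzel\`a-Ascoli theorem and \eqref{lip}, along a subsequence, $n_\e\to n$ in $C([0,T];V')$ and $u_\e\to u=u[n]$ in $C([0,T];V)$. By \eqref{est2}, $\tau_\delta(n_\e)$ is bounded in $L^2(0,T;V)$ for each $\delta$.

\textit{Step 2. Strong convergence.} Since $\tau_\delta$ is nondecreasing and $1$-Lipschitz,
\[
\int_{\Omega_T}|\tau_\delta(n_\e)-\tau_\delta(n_{\e'})|^2\le\int_{\Omega_T}(n_\e-n_{\e'})\big(\tau_\delta(n_\e)-\tau_\delta(n_{\e'})\big)\to0\qquad\text{as }\e,\e'\to0 .
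\]
As $|s-\tau_\delta(s)|\le\delta$ on $[0,1]$, it follows that $n_\e\to n$ in $L^2(\Omega_T)$. Then \eqref{ell} gives $u_\e\to u$ in $L^2(0,T;H^2(\Omega))$. We may assume that $n_\e$, $v_\e$, $\nabla u_\e$ and $D^2u_\e$ converge a.e.

\textit{Step 3. Limiting equation.} Write $J_\e=\sqrt{b(n_\e)}\,G_\e$. Up to a subsequence, $G_\e\wk G$ in $L^2(\Omega_T)$, so $J_\e\wk J:=\sqrt{b(n)}\,G$. Hence \eqref{cont} holds, $J$ vanishes outside $P$, and
\[
\int_0^t\!\!\int_\Omega\frac{|J|^2}{b(n)}\le\liminf_{\e\to0}\int_0^t\!\!\int_\Omega\frac{|J_\e|^2}{b(n_\e)} .
\]
Let $\theta$ be continuous with support in $(\delta,1-\delta)$. We can pass to the weak limit in
\[
\theta(n_\e)J_\e=-(\theta a)(n_\e)\nabla\tau_\delta(n_\e)+\frac\gamma\sg(\theta b)(n_\e)\nabla u_\e,
\]
which proves \eqref{flux} on $P$.

\textit{Step 4. Estimates.} For each $t$ we have $n_\e(t)\wk n(t)$ in $L^2(\Omega)$ and $u_\e(t)\to u(t)$ in $V$. So \eqref{energy-sg} follows from \eqref{energy-id}, \eqref{data} and lower semicontinuity of convex integrals. It implies \eqref{est1} and \eqref{est2} as before. Fatou's lemma in \eqref{est3} gives \eqref{est4}. Finally, if $\delta_0\le n^0\le1-\delta_0$, the same holds for $n_\e^0$, and the bounds of Theorem~\ref{th:reg} pass to the limit.
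\end{proof}

\section{Convergence as $\sg\to0$}\label{sec:limit}

Without the classical entropy, no bound in $L^2(0,T;H^2(\Omega))$ is available, and $b\psi''$ may be unbounded. We therefore write the flux identity with a cut-off in the variable $n$.

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{DCH} is a pair $(n,J)$ with the following properties.
\begin{enumerate}
\item[(a)] $n\in L^\infty(0,T;V)\cap C([0,T];L^2(\Omega))$, $0\le n\le1$ and $n(0)=n^0$. The flux $J\in L^2(\Omega_T)^d$ vanishes outside $P$, and \eqref{cont} holds.
\item[(b)] There is a relatively open set $\cO\subset\overline\Omega$ such that $P\subset(0,T)\times\cO$ up to a null set. There is a function $\Delta n$ on $P$ which is square integrable on $P^\delta\cap K_T$ for every $\delta$ and every compact $K\subset\cO$, where $K_T=(0,T)\times K$.
\item[(c)] For all $\theta\in C^1_c((0,1))$, $\xi\in C_c^1([0,T]\times\cO)$ and $\Xi\in C^1_c([0,T]\times\cO)^d$ with $\Xi\cdot\nu=0$ on $\p\Omega$,
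\begin{align}
\int_{\Omega_T}\theta(n)\,\Delta n\,\xi&=-\int_{\Omega_T}\nabla n\cdot\nabla\big(\theta(n)\xi\big),\label{weak1}\\
\int_{\Omega_T}\frac{\theta(n)}{b(n)}\,J\cdot\Xi&=-\int_{\Omega_T}\Big[\gamma\,\Delta n\,\nabla\cdot\big(\theta(n)\Xi\big)+\theta(n)\psi''(n)\nabla n\cdot\Xi\Big].\label{weak2}
\end{align}
\end{enumerate}
\end{definition}

These identities determine $\Delta n$ and $J$ a.e. in terms of $n$. The test functions need not vanish on $\p\Omega$, so \eqref{weak1} contains the Neumann condition. The formulation of \cite{EG,PP} corresponds to $\cO=\overline\Omega$ and $\theta=b$; see Remark~\ref{rem}.

\begin{theorem}[Limit $\sg=0$ without finite entropy]\label{th:limit}
Assume \eqref{as:b}--\eqref{as:init} and one of the following conditions.
\begin{enumerate}
\item[\rm(i)] $\Phi_{p,q}[n^0]<\infty$ for some admissible pair. This holds for every $n^0$ if $b(s)\ge c\,s^\alpha(1-s)^\beta$ with $\alpha,\beta<m_d$.
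\item[\rm(ii)] $d=1$.
\item[\rm(iii)] \eqref{as:model} holds and $n^0\in C(\overline\Omega)$. Moreover $\alpha\notin[m_d,4)$ if $|\{n^0=0\}|>0$, and $\beta\notin[m_d,4)$ if $|\{n^0=1\}|>0$.
\end{enumerate}
Let $n_\sg$ be the solutions of Theorem~\ref{th:exist}. Then every sequence $\sg\to0$ has a subsequence along which
\begin{gather}
\sup_{0\le t\le T}\big(\|n_\sg-n\|+\|u_\sg-n\|\big)\to0,\qquad J_\sg\wk J\ \text{ in }L^2(\Omega_T),\label{cv1}\\
\theta(n_\sg)\nabla n_\sg\to\theta(n)\nabla n,\qquad \theta(n_\sg)\vp_\sg\wk\theta(n)\big(-\gamma\Delta n+\psi_-'(n)\big)\quad\text{in }L^2(K_T),\label{cv2}
\end{gather}
for all $\theta\in C_c((0,1))$ and all compact $K\subset\cO$. The pair $(n,J)$ is a weak solution of \eqref{DCH}, with $\cO=\overline\Omega$ in cases {\rm(i)} and {\rm(ii)}, and
\begin{equation}\label{energy-lim}
\cE[n(t)]+\int_0^t\!\!\int_\Omega\frac{|J|^2}{b(n)}\le\cE[n^0]\qquad\text{for all }t\in[0,T].
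\end{equation}
In case {\rm(i)}, we also have $\nabla u_\sg\to\nabla n$ in $L^r(\Omega_T)$ for all $r<4$, and
\begin{equation}\label{regul}
\int_P\Big[f(n)|\Delta n|^2+|f''(n)|\,|\nabla n|^4\Big]<\infty
\end{equation}
for every admissible pair such that $\Phi_{p,q}[n^0]<\infty$.
\end{theorem}

For $p<1$, the bound \eqref{regul} controls $n^{p-2}|\nabla n|^4$ near the vacuum. This quantity is not integrable for a profile that vanishes linearly, so \eqref{regul} is a weak form of the zero contact angle condition.

\begin{proof}
We denote by $P^\delta_\sg$ the set $\{\delta<n_\sg<1-\delta\}$.

\textit{Step 1. Weak limits.} By \eqref{est1}, $\p_tn_\sg$ is bounded in $L^2(0,T;V')$, so a subsequence of $n_\sg$ converges in $C([0,T];V')$ to some $n$. Moreover, $\|n_\sg-u_\sg\|\le C\sqrt\sg$ and $\|u_\sg\|_V\le C$ for all $t$. The inequality $\|z\|^2\le\|z\|_{V'}\|z\|_V$ then gives the first part of \eqref{cv1}. We may assume that $n_\sg\to n$ a.e., and we have $\nabla u_\sg\wk\nabla n$ in $L^2(\Omega_T)$. The flux is treated as in Step 3 of the proof of Theorem~\ref{th:exist}. This proves \eqref{cv1} and property (a). Lower semicontinuity in \eqref{energy-sg} gives \eqref{energy-lim}.

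\textit{Step 2. The set $\cO$.} In cases (i) and (ii) we take $\cO=\overline\Omega$. In case (iii) we remove from $\overline\Omega$ the closed set $\{n^0=0\}$ if $\alpha\ge m_d$, and the closed set $\{n^0=1\}$ if $\beta\ge m_d$. Each removed set either is negligible or corresponds to an exponent at least $4$. We show that in the latter case the pure phase does not move, as was proved for the one-dimensional thin-film equation in \cite{BBD}.

Suppose that $\alpha\ge4$. Let $S$ be smooth, with $S=0$ on $(-\infty,1]$ and $S=1$ on $[2,\infty)$. For $\xi\in C^1(\overline\Omega)$, we test \eqref{cont} with $\xi S'(n/\delta)/\delta$. Since $\sqrt{b(n)}\le C\delta^2$ where $n<2\delta$, we get
\[
\Big|\int_\Omega\xi\Big[S\Big(\frac{n(t)}\delta\Big)-S\Big(\frac{n^0}\delta\Big)\Big]\Big|\le C\int_{\{\delta<n<2\delta\}}\frac{|J|}{\sqrt{b(n)}}\,\big(|\nabla n|+\delta\big).
\]
The right-hand side tends to $0$ with $\delta$, by dominated convergence. Thus $\{n(t)=0\}=\{n^0=0\}$ up to a null set. The case $\beta\ge4$ is symmetric. Hence $P\subset(0,T)\times\cO$ up to a null set.

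\textit{Step 3. Estimates away from the pure phases.} We claim that, for every $\delta$ and every compact $K\subset\cO$,
\begin{equation}\label{K}
\int_{P^\delta_\sg\cap K_T}\Big[|\Delta u_\sg|^2+|\nabla u_\sg|^4\Big]\le C_{\delta,K}.
\end{equation}
In case (i), this follows from \eqref{est4} with $\eta\equiv1$ and from \eqref{f}.

In case (iii), choose an admissible pair such that $\alpha<2+p$ if $\alpha<m_d$, and $\beta<2+q$ if $\beta<m_d$. Then $H_{p,q}(n^0)$ is bounded on compact subsets of $\cO$. It suffices to apply \eqref{est4} with a weight equal to $1$ on $K$ and supported in $\cO$. To construct one, take a continuous function equal to $1$ on $K$ and compactly supported in $\cO$, and run the Neumann heat flow for a short time. Then define $\zeta$ by composing with a smooth $[0,1]$-valued function that vanishes below $\frac13$ and equals $1$ above $\frac23$.

In case (ii), we drop the index $\sg$ and set $\Lambda(t)=1+\|J/\sqrt{b(n)}\|$. This function is bounded in $L^2(0,T)$. For a.e. $t$, all the truncations $\tau_\delta(n(t))$ belong to $V$, so $n(t)$ is continuous. Fix such a $t$ and a point $x_0$ with $\delta<n(t,x_0)<1-\delta$. We show that
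\begin{equation}\label{1d}
|\vp|\le C_\delta\Lambda\quad\text{on an interval }I\ni x_0\text{ of length at least }c_\delta .
\end{equation}
If $\sg\Lambda\ge1$, this holds with $I=\Omega$, by \eqref{crude}. If $\sg\Lambda<1$, the pointwise bound in \eqref{est2} gives
\[
\|\p_x\tau_{\delta/2}(n)\|\le C_\delta(1+\sg\Lambda)\le2C_\delta .
\]
Hence $\frac\delta2<n<1-\frac\delta2$ on an interval $I\ni x_0$ of length $c_\delta$. By \eqref{est2} again, the oscillation of $\vp$ on $I$ is at most $C_\delta\Lambda$. Let $\chi\in C^1_c(I)$ be nonnegative, with integral $1$ and $\|\chi'\|\le C_\delta$. Then
\[
\Big|\int_I\vp\chi\Big|=\Big|\int_I\big[\gamma\,\p_xu\,\chi'+\psi_-'(u)\chi\big]\Big|\le C_\delta,
\]
and \eqref{1d} follows. Consequently $|\p_x^2u|\le C_\delta\Lambda$ on $I$. Since $\|\p_xu\|\le C$, we also have $|\p_xu(x_0)|\le C_\delta\Lambda$. Therefore
\[
\int_{\{\delta<n(t)<1-\delta\}}\Big[|\p_x^2u|^2+|\p_xu|^4\Big]\le C_\delta\Lambda^2\big(1+\|\p_xu\|^2\big),
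\]
and we obtain \eqref{K} by integrating in time.

\textit{Step 4. Strong convergence.} We use a test function in the spirit of \cite{BM}. Let $\theta\in C^1_c((0,1))$ and $\xi\in C^1_c(\cO)$ be nonnegative. Integrating by parts,
\begin{align*}
\int_{\Omega_T}\xi\theta(n_\sg)\nabla u_\sg\cdot\nabla(u_\sg-n)=-\int_{\Omega_T}(u_\sg-n)\Big[&\xi\theta(n_\sg)\Delta u_\sg+\theta(n_\sg)\nabla\xi\cdot\nabla u_\sg\\
&+\xi\theta'(n_\sg)\nabla u_\sg\cdot\nabla n_\sg\Big].
\end{align*}
By \eqref{K} and \eqref{est2}, the bracket is the sum of a function bounded in $L^2(\Omega_T)$ and a function of order $\sg$ in $L^1(\Omega_T)$. The factor $u_\sg-n$ is uniformly bounded and tends to $0$ in $L^2(\Omega_T)$. So the integral tends to $0$. By weak convergence, so does $\int_{\Omega_T}\xi\theta(n_\sg)\nabla n\cdot\nabla(u_\sg-n)$. Thus
\[
\int_{\Omega_T}\xi\theta(n_\sg)|\nabla(u_\sg-n)|^2\to0 .
\]
Together with \eqref{est2}, this proves that for every $\theta\in C_c((0,1))$ and every compact $K\subset\cO$,
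\begin{equation}\label{strong}
\theta(n_\sg)\nabla u_\sg\to\theta(n)\nabla n\qquad\text{and}\qquad\theta(n_\sg)\nabla n_\sg\to\theta(n)\nabla n\qquad\text{in }L^2(K_T).
\end{equation}

\textit{Step 5. Limiting equation.} For $j\ge3$, choose $\theta_j\in C_c((0,1))$ equal to $1$ on $[\frac1j,1-\frac1j]$. By \eqref{K} and a diagonal argument, $\theta_j(n_\sg)\Delta u_\sg\wk w_j$ in $L^2(K_T)$ for all $j$ and $K$. If $\theta$ is continuous and supported in $[\frac1j,1-\frac1j]$, then $\theta=\theta\theta_j$, and so $\theta(n_\sg)\Delta u_\sg\wk\theta(n)w_j$. Hence the $w_j$ are compatible. They define a function $\Delta n$ on $P$, as in (b), such that
\begin{equation}\label{weaklap}
\theta(n_\sg)\Delta u_\sg\wk\theta(n)\Delta n\quad\text{in }L^2(K_T),\qquad\text{for all }\theta\in C_c((0,1)).
\end{equation}
This completes the proof of \eqref{cv2}. For $\theta,\xi,\Xi$ as in (c), we have
\begin{align*}
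\int_{\Omega_T}\theta(n_\sg)\Delta u_\sg\,\xi&=-\int_{\Omega_T}\nabla u_\sg\cdot\big[\theta(n_\sg)\nabla\xi+\xi\theta'(n_\sg)\nabla n_\sg\big],\\
\int_{\Omega_T}\frac{\theta(n_\sg)}{b(n_\sg)}J_\sg\cdot\Xi&=\int_{\Omega_T}\vp_\sg\big[\theta(n_\sg)\nabla\cdot\Xi+\theta'(n_\sg)\nabla n_\sg\cdot\Xi\big]-\int_{\Omega_T}(\theta\psi_+'')(n_\sg)\nabla n_\sg\cdot\Xi .
\end{align*}
For $j$ large, we may insert the factor $\theta_j(n_\sg)$ in front of $\nabla u_\sg$ and $\vp_\sg$. By \eqref{strong} and \eqref{cv2}, each term is then the product of a weakly and a strongly convergent sequence in $L^2$. The first identity gives \eqref{weak1}. The second gives \eqref{weak2}, because
\[
\int_\Omega\psi_-'(n)\nabla\cdot(\theta(n)\Xi)=-\int_\Omega\theta(n)\psi_-''(n)\nabla n\cdot\Xi .
\]

\textit{Step 6. Additional properties in case {\rm(i)}.} Here $\nabla u_\sg$ is bounded in $L^4(\Omega_T)$, by \eqref{est4} and \eqref{f}. It converges to $\nabla n$ in measure on $P$, by \eqref{strong}. It remains to consider the set $\{n=0\}$, where $\nabla n=0$; the set $\{n=1\}$ is symmetric. Let
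\[
Y(s)=\min\Big(s,\ \delta\,\frac{1-s}{1-\delta}\Big).
\]
Then $Y^2\le4\delta s(1-s)\le4\delta f$, while $Y'=1$ on $(0,\delta)$ and $Y'\ge-2\delta$ on $(\delta,1)$. We use the identity
\[
\int_{\Omega_T}Y'(v_\sg)g'(u_\sg)|\nabla u_\sg|^2=-\int_{\Omega_T}Y(v_\sg)\Delta u_\sg .
\]
With \eqref{est1} and \eqref{est4}, it gives $\int_{\{v_\sg<\delta\}}|\nabla u_\sg|^2\le C\sqrt\delta$. Hence
\[
\int_{\{n=0\}}|\nabla u_\sg|^2\le C\sqrt\delta+C\,\big|\{n=0,\ v_\sg\ge\delta\}\big|^{1/2}.
\]
The last term tends to $0$, since $v_\sg\to n$ in $L^2(\Omega_T)$, and $\delta$ is arbitrary. Therefore $\nabla u_\sg\to\nabla n$ in measure on $\Omega_T$, and thus in $L^r(\Omega_T)$ for $r<4$. Finally, \eqref{regul} follows from \eqref{est4}. For the first term we use \eqref{weaklap} with $\theta\nearrow\sqrt f$, and for the second, Fatou's lemma.
\end{proof}

\begin{remark}[The choice $\theta=b$]\label{rem}
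Suppose that $b\psi''$ is bounded. In the two situations below, the limit satisfies the flux identity of \cite{EG,PP}, namely
\begin{equation}\label{classical}
\int_{\Omega_T}J\cdot\Xi=-\int_P\Big[\gamma\Delta n\,\big(b'(n)\nabla n\cdot\Xi+b(n)\nabla\cdot\Xi\big)+(b\psi'')(n)\nabla n\cdot\Xi\Big].
\end{equation}
To prove it, take $\theta=b\chi_j$ in \eqref{weak2}, where $\chi_j\in C_c^1((0,1);[0,1])$ equals $1$ on $[\frac1j,1-\frac1j]$ and $|\chi_j'|\le C/(s(1-s))$. By dominated convergence, it suffices to check that $b(n)\Delta n$ and $\big(|b'|+\frac{b}{s(1-s)}\big)(n)\,|\Delta n||\nabla n|$ are integrable on $P$.

The first situation is that of \cite{PP}, where $\Phi_{0,0}[n^0]<\infty$. Then (i) holds. For $f=\eta=1$, the identity \eqref{ent-id} is the entropy relation of \cite{PP}:
\[
\frac d{dt}\Phi_{0,0}[n]+\gamma\|\Delta u\|^2+\frac\sg\gamma\|\nabla\vp\|^2+\int_\Omega\psi_+''(n)|\nabla n|^2=-\int_\Omega\psi_-''(u)|\nabla u|^2 .
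\]
It bounds $\Delta u_\sg$ and $\sqrt\sg\,\nabla\vp_\sg$ in $L^2(\Omega_T)$. So $n\in L^2(0,T;H^2(\Omega))$, which gives \eqref{classical}, and \eqref{cv2} holds without cut-off. We thus recover the conclusion of \cite{PP}.

The second situation is that of a mobility as in \eqref{as:model} with $\alpha,\beta<m_d$, and an arbitrary datum \eqref{as:init}. Choose $p,q<1$ slightly larger than $(\alpha-2)_+$ and $(\beta-2)_+$. Near $s=0$ we have $s^{\alpha-1}\le Cs^{(3p-2)/4}\le Cf^{1/2}|f''|^{1/4}$, and likewise near $s=1$. The required integrability follows from \eqref{regul} and H\"older's inequality.
\end{remark}

\section{Rate of convergence}\label{sec:rate}

We now compare $n_\sg$ with a smooth solution of \eqref{DCH} that avoids the pure phases. The lower bound of Theorem~\ref{th:reg} degenerates as $\sg\to0$, so the proof cannot rely on any uniform separation of $n_\sg$.

\begin{theorem}[Sharp rate]\label{th:rate}
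In addition to \eqref{as:b}--\eqref{as:psi}, assume that $b$ and $\psi_\pm$ are smooth in $(0,1)$ and that $b\psi_+''$ is bounded. Let $N\in C^\infty(\overline{\Omega_T})$ be a solution of \eqref{DCH} with values in $(0,1)$, and set $\tilde\vp=-\gamma\Delta N+\psi_-'(N)$. Let $n_\sg$ be any separated solution of \eqref{RDCH} with datum $N(0)$, for instance that of Theorem~\ref{th:exist}. Then, for $\sg$ small enough,
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|n_\sg-N\|+\|n_\sg-N\|_{L^2(0,T;V)}+\|u_\sg-N\|_{L^2(0,T;H^2(\Omega))}+\|\vp_\sg-\tilde\vp\|_{L^2(\Omega_T)}\le C\sg .
\end{equation}
Moreover, unless $\gamma\Delta\tilde\vp-\psi_-''(N)\tilde\vp$ is independent of $x$, we have $\|n_\sg-N\|_{L^2(\Omega_T)}\ge c\,\sg$ for $\sg$ small enough.
\end{theorem}

\begin{proof}
We drop the index $\sg$.

\textit{Step 1. Corrected profile.} Let $\tilde n=N+\frac\sg\gamma\tilde\vp$ and $\tilde\mu=\tilde\vp+\psi_+'(\tilde n)$. For $\sg$ small, $\tilde n$ takes its values in a fixed compact subset of $(0,1)$, and $u[\tilde n]=N$ by construction. The boundary conditions in \eqref{DCH} give $\p_\nu\tilde\vp=0$, hence $\p_\nu\tilde n=\p_\nu\tilde\mu=0$. Since $\tilde n-N=O(\sg)$ together with its derivatives,
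\[
\p_t\tilde n=\nabla\cdot\big(b(\tilde n)\nabla\tilde\mu\big)+\tilde R,\qquad|\tilde R|\le C\sg .
\]
Set $e=n-\tilde n$, $z=u-N$ and $w=\vp-\tilde\vp$. By \eqref{ell} and \eqref{lip},
\begin{equation}\label{diff}
e=z+\frac\sg\gamma w,\qquad|w+\gamma\Delta z|\le C|z|,\qquad\|z\|\le2\|e\|,\qquad\|\nabla z\|^2\le\|z\|\,\|\Delta z\| .
\end{equation}
If $h$ is smooth and bounded on $(0,1)$, then $|h(n)-h(\tilde n)|\le C|e|$ and $|h(n)-h(\tilde n)-h'(\tilde n)e|\le Ce^2$, whatever the value of $n$ in $(0,1)$. We use this for $h=b$, $b'$ and $b\psi_+''$. In particular, the quantities
\[
r=\frac{b(n)}{b(\tilde n)}-1,\qquad X=\nabla n-\frac{b(n)}{b(\tilde n)}\nabla\tilde n=\nabla e-r\nabla\tilde n
\]
satisfy $|r|+|\nabla r|+|X|\le C(|e|+|\nabla e|)$.

\textit{Step 2. Relative entropy.} With $H=H_{0,0}$, define
\[
\mathcal R=\int_\Omega\big[H(n)-H(\tilde n)-H'(\tilde n)e\big]\ \ge\ \frac{\|e\|^2}{2\|b\|_\infty}.
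\]
Then $\mathcal R(0)\le C\sg^2$. The equations for $n$ and $\tilde n$ give
\begin{align*}
\frac{d\mathcal R}{dt}&=\langle\p_tn,H'(n)-H'(\tilde n)\rangle-\int_\Omega\frac{e\,\p_t\tilde n}{b(\tilde n)}\\
&=-\int_\Omega\nabla(\mu-\tilde\mu)\cdot X+\int_\Omega\Big(r-\frac{b'(\tilde n)}{b(\tilde n)}e\Big)\nabla\tilde\mu\cdot\nabla\tilde n-\int_\Omega\frac{e\tilde R}{b(\tilde n)} .
\end{align*}
The last two terms are bounded by $C(\|e\|^2+\sg^2)$. In the first one, we write
\[
\nabla(\mu-\tilde\mu)=\nabla w+\psi_+''(n)X+\frac{(b\psi_+'')(n)-(b\psi_+'')(\tilde n)}{b(\tilde n)}\nabla\tilde n .
\]
The second term of this sum contributes $-\int_\Omega\psi_+''(n)|X|^2\le0$, and the third contributes at most $C\|e\|\,\|e\|_V$. For the first term, we integrate by parts:
\[
-\int_\Omega\nabla w\cdot X=-\frac\sg\gamma\|\nabla w\|^2+\int_\Omega w\,\Delta z-\int_\Omega w\,\nabla\cdot(r\nabla\tilde n).
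\]
Using \eqref{diff}, we arrive at
\[
\frac{d\mathcal R}{dt}+\gamma\|\Delta z\|^2+\frac\sg\gamma\|\nabla w\|^2\le C\big(\|\Delta z\|+\|e\|\big)\Big(\|e\|+\|e\|^{1/2}\|\Delta z\|^{1/2}+\sg\|\nabla w\|\Big)+C\sg^2 .
\]
By Young's inequality, the right-hand side is at most
\[
\frac\gamma2\|\Delta z\|^2+C\sg^2\|\nabla w\|^2+C\|e\|^2+C\sg^2 .
\]
For $\sg$ small, the second term is absorbed by the left-hand side. Gronwall's lemma then yields
\[
\sup_{0\le t\le T}\|e\|^2+\int_0^T\big(\|\Delta z\|^2+\sg\|\nabla w\|^2\big)\le C\sg^2 .
\]
With \eqref{diff} and elliptic regularity, this proves \eqref{rate}.

\textit{Step 3. Lower bound.} Suppose that $(n-N)/\sg\to0$ in $L^2(\Omega_T)$ along a sequence $\sg\to0$. By \eqref{rate}, $z/\sg=(n-N)/\sg-\vp/\gamma$ converges to $-\tilde\vp/\gamma$, strongly in $L^2(\Omega_T)$ and weakly in $L^2(0,T;H^2(\Omega))$. Hence
\[
\frac w\sg\wk\vp_1:=\Delta\tilde\vp-\frac1\gamma\psi_-''(N)\tilde\vp\qquad\text{in }L^2(\Omega_T).
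\]
Let $A$ be a primitive of $b\psi_+''$; it is Lipschitz. For $\chi\in C_c^\infty((0,T)\times\overline\Omega)$ with $\p_\nu\chi=0$, the difference of the equations for $n$ and $N$ reads
\[
-\int_{\Omega_T}(n-N)\p_t\chi=\int_{\Omega_T}\Big[w\,\nabla\cdot\big(b(n)\nabla\chi\big)-\big(b(n)-b(N)\big)\nabla\tilde\vp\cdot\nabla\chi+\big(A(n)-A(N)\big)\Delta\chi\Big].
\]
We divide by $\sg$ and use that $b(n)\to b(N)$ in $L^2(0,T;V)$. In the limit,
\[
\int_{\Omega_T}\vp_1\,\nabla\cdot\big(b(N)\nabla\chi\big)=0 .
\]
By solvability of the Neumann problem, $\nabla\cdot(b(N)\nabla\chi)$ can be any function in $C_c^\infty((0,T)\times\overline\Omega)$ with zero spatial mean. So $\vp_1$ is independent of $x$.
\end{proof}

\section{Conclusion}

The relaxation of \cite{PP} preserves more of the structure of the Cahn-Hilliard equation than its energy and classical entropy. It also dissipates, uniformly in $\sg$, the entropies associated with the concave functions $s^p(1-s)^q$ for admissible $(p,q)$. This justifies its use for aggregates surrounded by a pure phase and for strongly degenerate mobilities. Away from the pure phases, it is accurate to first order and, in general, no better.

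Some cases remain open. For $d\ge2$, when no admissible entropy is finite, we do not identify the flux in two situations: when the datum is discontinuous, and when a pure phase of positive measure has an order of degeneracy in $[m_d,4)$. For $d\le4$ this is the range $[3,4)$, where we cannot exclude that the mixture invades the pure phase. We also do not know whether $m_d$ can be replaced by $3$ for $d\ge5$. Finally, in the presence of pure phases, our convergence holds along subsequences and without a rate. Going further seems to require a uniqueness theory for \eqref{DCH}.

\end{document}
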